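\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frako}{\mathfrak{o}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\lead}{lead}

\begin{document}

\title{On Quillen's lemma for noncommutative affinoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a simple module over an almost commutative affinoid algebra has a finite-dimensional endomorphism ring, over any nonarchimedean field and also in families. This removes the restriction on the level in the affinoid Quillen lemma of Ardakov and Wadsley, as they expected. It also gives Schur's lemma for $p$-adic Lie groups with coefficients in fields such as $\CC_p$ and $\FF_p((t))$.
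\end{abstract}

\maketitle

Quillen's lemma \cite{quillen} asserts that every endomorphism of a simple module over the enveloping algebra of a finite-dimensional Lie algebra is algebraic over the ground field. It is a noncommutative form of the Nullstellensatz, and it is the reason that simple modules have central characters. Ardakov and Wadsley \cite[\S 8]{aw} proved an analogue for Banach algebras over a discretely valued field $K$ whose reduction is a finitely generated \emph{commutative Gorenstein} algebra. Their result covers the affinoid enveloping algebras $\widehat{U(\varpi^n\frakg)}_K$ of level $n>0$, but not those of level $0$, and they stated the expectation that this restriction is unnecessary \cite[Theorem~D and the following paragraph]{aw}. Building on their work, Dospinescu and Schraen \cite{ds} proved Schur's lemma for admissible representations of $p$-adic Lie groups over finite extensions of $\QQ_p$.

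We prove Quillen's lemma for all Banach algebras whose reduction has generators commuting up to units and terms of lower weight (Theorem~\ref{T:Quillen}). The reduction need not be commutative or Gorenstein, the valuation need not be discrete, and the endomorphism ring turns out to be finite-dimensional. This confirms the expectation of Ardakov and Wadsley (Corollary~\ref{C:level zero}). The ground field may also be replaced by a Banach ring which itself satisfies the Nullstellensatz (Theorem~\ref{T:relative}). As applications, we obtain Schur's lemma for coadmissible modules over distribution algebras with coefficients in any nonarchimedean field of residue characteristic $p$ (Theorem~\ref{T:Schur}), and for Iwasawa modules over local fields of characteristic $p$ (Theorem~\ref{T:Iwasawa}).

As in \cite{quillen}, the main point is a form of generic freeness (Theorem~\ref{T:generic freeness}). We prove it by forming a Gr\"obner basis at one point of the Gelfand spectrum of the base and spreading it out. Gr\"obner bases for noncommutative algebras, with parameters, and for Tate algebras appear in \cite{krw}, \cite{weispfenning}, and \cite{cvv}, respectively. The spreading out of a single distinguished series in one variable is used by Kedlaya and Mikami in \cite[Lemmas~1.1 and~2.2]{km}.

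Modules are left modules, $\NN$ contains $0$, and nonarchimedean fields are complete and nontrivially valued. Throughout, $B$ is a commutative Banach Tate ring, $B_0$ is a ring of definition (an open bounded subring), and $\varpi\in B_0$ is a topologically nilpotent unit of $B$. We normalize the Gelfand spectrum $\calM(B)$ to consist of the multiplicative seminorms $\alpha$ with $\alpha\le 1$ on $B_0$ and $\alpha(\varpi)=1/2$. The completed residue field at $\alpha$ is written $\calH(\alpha)$, and the valuation ring of a nonarchimedean field $K$ is written $\frako_K$.

\section{Relative division and generic freeness}

\begin{definition}\label{D:PBW}
Let $A$ be a Banach $B$-algebra, with $B$ central. We say that $A$ is \emph{of PBW type} over $B$ if, for some choice of $B_0$ and $\varpi$, there are an open bounded $B_0$-subalgebra $A_0$ of $A$, elements $x_1,\dots,x_d\in A_0$, and weights $w_1,\dots,w_d\in\NN$ with the following properties.
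\begin{enumerate}
\item The $x_i$ generate $A_0/\varpi A_0$ as a $B_0$-algebra.
\item For $i<j$ there is $q_{ij}\in B_0^\times$ such that $x_jx_i-q_{ij}x_ix_j$ is congruent modulo $\varpi A_0$ to a $B_0$-linear combination of words in $x_1,\dots,x_d$ of weight less than $w_i+w_j$.
\end{enumerate}
Here the weight of a word is the sum of the weights of its letters. We write $x^\beta=x_1^{\beta_1}\cdots x_d^{\beta_d}$ for $\beta\in\NN^d$. Note that $A_0$ is $\varpi$-adically complete and that $A=A_0[1/\varpi]$.
\end{definition}

\begin{remark}\label{R:examples}
Suppose that $A_0/\varpi A_0$ has an exhaustive increasing filtration indexed by $\NN$ whose associated graded ring is a finitely generated commutative $B_0$-algebra. Lifting homogeneous generators shows that $A$ is of PBW type. This includes all almost commutative affinoid algebras in the sense of \cite[\S 3]{aw}, as well as affinoid enveloping algebras and Tate--Weyl algebras over any nonarchimedean field. The quantum polydiscs of \cite{soibelman} with radii $1$ and $|q_{ij}|=1$ are also of PBW type.

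If $A$ is of PBW type over $B$, then so is its quotient by any closed two-sided ideal. Moreover, $A\langle Y\rangle$, with $Y$ central, is of PBW type over $B\langle Y\rangle$.
\end{remark}

For the rest of this section, fix $A$, the data of Definition~\ref{D:PBW}, and an integer $s\ge1$.

\begin{definition}
Put $\Omega=\NN^d\times\{1,\dots,s\}$. Order the pairs $(\beta,j)\in\Omega$ first by the weight of $x^\beta$, then lexicographically by $\beta$, and then by $j$. This is a well-ordering, and it is preserved by the translation action of $\NN^d$.

Let $B\to B'$ be a continuous homomorphism of commutative Banach Tate rings. Let $T_{B'}$ be the Banach $B'$-module of sums $\sum_{\omega\in\Omega}c_\omega e_\omega$ with $c_\omega\in B'$ tending to $0$. For $S\subseteq\Omega$, let $T^S_{B'}$ be the submodule of sums supported on $S$.

Choose a ring of definition $B'_0$ of $B'$ containing the image of $B_0$, and let $T_{B'_0}$ consist of the sums with coefficients in $B'_0$. An ideal $I$ of $B'_0$ is \emph{small} if it contains $\varpi$ and is nilpotent modulo $\varpi$. An element of $T_{B'_0}$ is \emph{$I$-distinguished of index $\omega$} if its coefficient at $\omega$ is a unit modulo $I$ and its coefficients at all larger indices lie in $I$.
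\end{definition}

\begin{lemma}\label{L:shifts}
Let $\pi\colon T_B\to A^s$ be the continuous $B$-linear map taking $e_{(\beta,j)}$ to $x^\beta$ times the $j$-th basis vector. Then $\pi(T_{B_0})=A_0^s$. Moreover, for each $\gamma\in\NN^d$ there is a continuous $B$-linear endomorphism $L_\gamma$ of $T_B$ such that:
\begin{enumerate}
\item[(a)] $\pi(L_\gamma f)=x^\gamma\pi(f)$ for all $f\in T_B$;
\item[(b)] for any $B',B'_0$ as above and any small ideal $I$, the extension of $L_\gamma$ to $T_{B'}$ takes $I$-distinguished elements of index $\omega$ to $I$-distinguished elements of index $\omega+\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $A_0/\varpi A_0$, exchanging two adjacent letters multiplies a word by a unit of $B_0$, up to words of smaller weight. By induction on the weight, every word is congruent to a unit times the ordered monomial with the same letters, plus a combination of ordered monomials of smaller weight. In particular the $x^\beta$ span $A_0/\varpi A_0$, and completeness gives $\pi(T_{B_0})=A_0^s$.

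Applying this to the words $x^\gamma x^\beta$, we can write $x^\gamma\pi(e_\omega)$ as the image under $\pi$ of an element
\[
u e_{\omega+\gamma}+\sum_{\omega'<\omega+\gamma}c_{\omega'}e_{\omega'}+\varpi f
\qquad (u\in B_0^\times,\ c_{\omega'}\in B_0,\ f\in T_{B_0}),
\]
where the sum is finite. Take $L_\gamma e_\omega$ to be this element, and extend by linearity and continuity. Then (a) is clear, and (b) holds because translation preserves the order.
\end{proof}

\begin{lemma}[Relative division]\label{L:division}
Let $I$ be a small ideal of $B'_0$, and let $g_1,\dots,g_t\in T_{B'_0}$ be $I$-distinguished of indices $\omega_1,\dots,\omega_t$. Put $E=\bigcup_i(\omega_i+\NN^d)$ and $S=\Omega\setminus E$. For each $\omega\in E$ choose an expression $\omega=\omega_i+\gamma$, and put $\Phi(e_\omega)=L_\gamma g_i$. For $\omega\in S$ put $\Phi(e_\omega)=e_\omega$. Then $\Phi$ extends to a topological automorphism of $T_{B'}$. In particular,
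\[
T_{B'}=\Phi(T^E_{B'})\oplus T^S_{B'}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{L:shifts}(b), the map induced by $\Phi$ on $\bigoplus_\Omega B'_0/I$ is triangular with units on the diagonal. It is bijective because $\Omega$ is well-ordered.

Now consider the map induced on the free module $\bigoplus_\Omega B'_0/\varpi^n$. Since $I$ is nilpotent modulo $\varpi^n$, this map is surjective, hence split. Its kernel is then a direct summand which vanishes modulo $I$, so it is zero. Passing to the limit over $n$ shows that $\Phi$ is bijective on $T_{B'_0}$, and it remains to invert $\varpi$.
\end{proof}

Suppose now that $B\to K$ is a continuous homomorphism to a nonarchimedean field. For nonzero $f\in T_K$, let $\lead(f)$ be the largest index at which the coefficient of $f$ has maximal absolute value. Call a $K$-subspace $J\subseteq T_K$ \emph{stable} if $L_\gamma J\subseteq J$ for all $\gamma$, and put $E(J)=\{\lead(f)\colon 0\ne f\in J\}$.

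\begin{lemma}\label{L:field}
With this notation, the following statements hold.
\begin{enumerate}
\item[(a)] If $J$ is stable, then $E(J)$ is a finite union of sets $\omega_i+\NN^d$. If $J$ is also closed, then $T_K=J\oplus T_K^{\Omega\setminus E(J)}$.
\item[(b)] The closed stable subspaces of $T_K$ satisfy the ascending chain condition.
\item[(c)] If $B=K$, then every submodule of $A^s$ is finitely generated and closed.
\end{enumerate}
\end{lemma}
\begin{proof}
Finitely many elements $f$ of norm $1$ are all $I$-distinguished of index $\lead(f)$ for a common small ideal $I$ of $\frako_K$, namely the one generated by $\varpi$ and their coefficients of absolute value less than $1$. Thus $E=E(J)$ is stable under translation by Lemma~\ref{L:shifts}(b), and Dickson's lemma gives $E=\bigcup_{i=1}^t(\omega_i+\NN^d)$.

Choose $g_i\in J$ of norm $1$ with $\lead(g_i)=\omega_i$, and apply Lemma~\ref{L:division}. By the definition of $E$ we have $J\cap T^S_K=0$. Hence $J=\Phi(T_K^E)$ as soon as $\Phi(T_K^E)\subseteq J$. This inclusion holds if $J$ is closed, which proves (a). It follows that two closed stable subspaces $J\subseteq J'$ with $E(J)=E(J')$ coincide, so (b) is another consequence of Dickson's lemma.

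For (c), take $J=\pi^{-1}(N)$ for a submodule $N$ of $A^s$. A series $\sum c_\gamma x^\gamma$ with $c_\gamma\to0$ converges in $A$, so
\[
\pi(\Phi(T_K^E))\subseteq\sum_i A\pi(g_i)\subseteq N.
\]
Again we get $J=\Phi(T_K^E)$. Thus the $\pi(g_i)$ generate $N$, and $N$ is closed because $J$ is closed and $\pi$ is an open surjection.
\end{proof}

Let $M$ be the quotient of $A^s$ by a closed submodule, and let $J$ be the kernel of $T_B\to M$. For $B\to B'$ as above we have $M\widehat\otimes_BB'=T_{B'}/J_{B'}$, where $J_{B'}$ is the closure of the $B'$-span of the image of $J$. All of the $L_\gamma$ preserve $J_{B'}$.

\begin{theorem}[Generic freeness]\label{T:generic freeness}
Let $M$ be as above and let $\alpha\in\calM(B)$. There are a rational localization $B\to B'$ with $\alpha\in\calM(B')$ and a subset $S\subseteq\Omega$ with the following property. For every continuous homomorphism $B'\to B''$ of commutative Banach Tate rings which kills the kernel of $B'\to\calH(\alpha)$, the map
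\[
T^S_{B''}\to M\widehat\otimes_BB''
\]
is an isomorphism.
\end{theorem}
\begin{proof}
Put $K=\calH(\alpha)$. By Lemma~\ref{L:field}, we can write $E=E(J_K)=\bigcup_{i=1}^t(\omega_i+\NN^d)$; put $S=\Omega\setminus E$. The elements $h/b$ with $h\in J$, $b\in B$, and $\alpha(b)\ne0$ are dense in $J_K$. The function $\lead$ is locally constant on $T_K\setminus\{0\}$ and invariant under scaling. Hence there are $h_i\in J$ whose images in $T_K$ have leading indices $\omega_i$. Let $b_i$ be the coefficient of $h_i$ at $\omega_i$.

Choose $n$ with $\alpha(\varpi^n)\le\alpha(b_i)$ for all $i$, and first localize to the locus where $|\varpi^n|\le|b_i|$ for all $i$. There we can form $g_i=h_i/b_i$. All but finitely many coefficients of $h_i$ lie in $\varpi^{n+1}B_0$. Let $C$ be the finite set of coefficients of the $g_i$ at the remaining indices, and let $C^+\subseteq C$ consist of those occurring in some $g_i$ at an index larger than $\omega_i$. Then $\alpha\le1$ on $C$ and $\alpha<1$ on $C^+$. Choose $m$ with $\alpha(c^m/\varpi)\le1$ for all $c\in C^+$, and let $B'$ be the further rational localization defined by
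\[
|c|\le1\quad(c\in C),\qquad |c^m/\varpi|\le1\quad(c\in C^+).
\]
Then $\alpha\in\calM(B')$.

The finitely many elements $\varpi^n/b_i$, $c$, and $c^m/\varpi$ just considered are power-bounded in $B'$. Some ring of definition $B'_0$ therefore contains them together with the image of $B_0$. The ideal $I$ of $B'_0$ generated by $\varpi$ and $C^+$ is small, and $g_i\in J_{B'}$ is $I$-distinguished of index $\omega_i$. Since $J_{B'}$ is closed and preserved by the $L_\gamma$, Lemma~\ref{L:division} gives
\[
J_{B'}=\Phi(T^E_{B'})\oplus Q,\qquad Q=J_{B'}\cap T^S_{B'}.
\]
The image of $Q$ in $T_K$ lies in $J_K\cap T^S_K=0$. In other words, every coefficient of every element of $Q$ lies in the kernel of $B'\to K$. Thus $Q$ maps to zero in $T_{B''}$. As $\Phi$ and $\Phi^{-1}$ extend to $T_{B''}$, we obtain $J_{B''}=\Phi(T^E_{B''})$, which is a topological complement of $T^S_{B''}$.
\end{proof}

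\section{Quillen's lemma}

To use Theorem~\ref{T:generic freeness}, we need a point at which the module has a nonzero fibre. We find one by adapting the usual proof of Chevalley's extension theorem for valuations. Maximal left ideals of $A$ are closed because $1+\varpi A_0\subseteq A^\times$, so the previous section applies to simple modules.

\begin{lemma}\label{L:support}
Let $A$ be of PBW type over $B$ and let $M$ be a simple $A$-module. Then $M\widehat\otimes_B\calH(\alpha)\ne0$ for some $\alpha\in\calM(B)$.
\end{lemma}
\begin{proof}
Fix a generator $v$ of $M$, and let $F$ be the subfield of the division ring $\End_A(M)$ generated by the image of $B$. For a subring $O\subseteq F$ containing the image of $B_0$, let $M_O$ be the $O$-span of $A_0v$. Call $O$ \emph{good} if $v\notin\varpi M_O$. The image of $B_0$ is good because $1+\varpi A_0\subseteq A^\times$. By Zorn's lemma there is a maximal good subring $O$. We note two facts.
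\begin{enumerate}
\item[(i)] For $f\in F$ there is $c\ge0$ with $fM_O\subseteq\varpi^{-c}M_O$. Indeed, $fv\in\varpi^{-c}A_0v$ for some $c$, and $f$ commutes with $O$ and $A_0$.
\item[(ii)] No subgroup $W$ with $M_O\subseteq W\subseteq\varpi^{-c}M_O$ satisfies $W\subseteq\varpi W$. Otherwise we would have $v\in\varpi^{c+1}W\subseteq\varpi M_O$.
\end{enumerate}

Let $f\in F^\times$, and suppose that neither $O[f]$ nor $O[f^{-1}]$ is good. For some $n$ we then have
\[
M_O\subseteq\varpi\sum_{i=0}^nf^iM_O,\qquad M_O\subseteq\varpi\sum_{i=0}^nf^{-i}M_O.
\]
Put $W=\sum_{i=-n}^nf^iM_O$. Applying the first inclusion to the terms with $i\le0$ and the second to the terms with $i\ge0$ gives $W\subseteq\varpi W$, contrary to (i) and (ii). By maximality, $O$ is a valuation ring of $F$.

The element $\varpi$ is not a unit of $O$. On the other hand, (i) and maximality give $O[1/\varpi]=F$. Thus $\frakp=\sqrt{\varpi O}$ has height one. Since $\varpi O_\frakp\subseteq O$, fact (ii) shows that $O_\frakp$ is good. Hence $O=O_\frakp$ is the valuation ring of an absolute value on $F$. Normalized by $|\varpi|=1/2$, this absolute value defines a point $\alpha\in\calM(B)$, and $\calH(\alpha)$ is the completion of $F$.

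The seminorm $\|m\|=\inf\{|f|\colon f\in F^\times,\ m\in fM_O\}$ on the $F$-vector space $M$ is at most $1$ on $A_0v$, and $\|v\|\ge1/2$. Completing yields a nonzero continuous $B$-linear map from $M$ to a Banach space over $\calH(\alpha)$. This map factors through $M\widehat\otimes_B\calH(\alpha)$.
\end{proof}

\begin{lemma}\label{L:annihilator}
Suppose that every maximal ideal of every rational localization of $B$ contracts to a maximal ideal of $B$. If $A$ is of PBW type over $B$, then every simple $A$-module $M$ is killed by a maximal ideal of $B$.
\end{lemma}
\begin{proof}
Choose $\alpha$ as in Lemma~\ref{L:support}, and then $B'$ and $S$ as in Theorem~\ref{T:generic freeness}. Taking $B''=\calH(\alpha)$ shows that $S$ is nonempty. Next take $B''=B'/\frakn$, where $\frakn$ is a maximal ideal containing the kernel of $B'\to\calH(\alpha)$. The $B$-linear map $M\to M\widehat\otimes_BB''\cong T^S_{B''}$ is nonzero, and its target is killed by the contraction $\frakm$ of $\frakn$ to $B$. Thus the submodule $\frakm M$ is proper, and so it is zero.
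\end{proof}

The hypothesis holds for affinoid algebras over a nonarchimedean field, since their residue fields at maximal ideals are finite over the ground field \cite[Corollary~6.1.2/3]{bgr}.

\begin{theorem}[Affinoid Quillen lemma]\label{T:Quillen}
Let $K$ be a nonarchimedean field. Let $A$ be a Banach $K$-algebra such that $A'=A\otimes_KK'$ is of PBW type over $K'$ for some finite extension $K'/K$. Let $M$ be a nonzero finitely generated $A$-module.
\begin{enumerate}
\item[(a)] For each $\phi\in\End_A(M)$ there is an irreducible polynomial $P\in K[Y]$ such that $P(\phi)M$ is a proper closed submodule of $M$.
\item[(b)] Every division $K$-subalgebra of $\End_A(M)$ is finite-dimensional over $K$. In particular, if $M$ is simple, then $\dim_K\End_A(M)<\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
A submodule $N$ of $A^s$ equals $A^s\cap(N\otimes_KK')$. By Lemma~\ref{L:field}(c), $A$ is therefore left noetherian, and finitely generated modules over $A$ or $A'$ are Banach spaces in which all submodules are closed. Their endomorphisms lift to finite free modules, so they are continuous. Put $M'=M\otimes_KK'$.

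To prove (a), choose $c\in K^\times$ such that $c\phi$ has operator norm at most $1$ on $M'$. Letting $Y$ act by $c\phi$ makes $M'$ a finitely generated $A'\langle Y\rangle$-module. By Lemma~\ref{L:annihilator} with $B=K'\langle Y\rangle$, a simple quotient of this module is killed by a maximal ideal $\frakm$ of $K'\langle Y\rangle$. The field $K'\langle Y\rangle/\frakm$ is finite over $K$; let $P$ be the minimal polynomial over $K$ of the image of $Y/c$. Then $P(\phi)$ is not surjective on $M'$, hence not on $M$.

To prove (b), recall that a division ring is finite-dimensional over its centre if one of its maximal subfields is \cite[Theorem~15.8]{lam}. It thus suffices to show that every field $F$ with $K\subseteq F\subseteq\End_A(M)$ is finite over $K$. The artinian ring $F\otimes_KK'$ has a maximal ideal $\frakn$ with $\frakn M'\ne M'$. Replacing $F$ and $M$ by $(F\otimes_KK')/\frakn$ and $M'/\frakn M'$, we may assume that $K=K'$.

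By (a), $F$ is algebraic over $K$. Choose a $K$-embedding $\sigma$ of $F$ into a completed algebraic closure $C$ of $K$, and put $M_C=M\widehat\otimes_KC$. For each finite subextension $F_1$ of $F/K$, let $N(F_1)$ be the closure of $\sum_{a\in F_1}(a-\sigma(a))M_C$. The action of $F$ commutes with each $x^\gamma$, so the preimage of $N(F_1)$ in $T_C$ is closed and stable. By Lemma~\ref{L:field}(b), we can choose $F_1$ such that $N(F_1)=N(F_2)$ for every finite subextension $F_2\supseteq F_1$.

By Lemma~\ref{L:field}(a), there is a nonzero continuous $K$-linear map $\mu\colon M\to K$. For $F_2$ as above, the formula $m\mapsto(a\mapsto\mu(am))$ defines a continuous $F_2$-linear surjection $M\to\operatorname{Hom}_K(F_2,K)\cong F_2$. It extends to a continuous surjection $M_C\to F_2\otimes_KC$ which is linear over $F_2\otimes_KC$. For $i=1,2$, the image of $N(F_i)$ is the kernel of $F_2\otimes_KC\to F_2\otimes_{F_i,\sigma}C$, which has codimension $[F_2:F_i]$ over $C$. Hence $F_2=F_1$, and so $F=F_1$.
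\end{proof}

\begin{corollary}\label{C:level zero}
Let $K$ be a nonarchimedean field, let $\frakg$ be a Lie algebra over $\frako_K$ which is free of finite rank, and let $A=\widehat{U(\frakg)}\otimes_{\frako_K}K$. Then every simple $A$-module has a finite-dimensional endomorphism ring, and the centre of $A$ acts on it through a finite field extension of $K$. In particular, \cite[Theorem~D]{aw} holds for all $n\ge0$.
\end{corollary}
\begin{proof}
A basis of $\frakg$, with all weights equal to $1$, shows that $A$ is of PBW type. Apply Theorem~\ref{T:Quillen}(b). The algebra of level $n$ in \cite{aw} is obtained by replacing $\frakg$ with $\varpi^n\frakg$.
\end{proof}

\begin{remark}
The other half of the noncommutative Nullstellensatz also holds for $A$ as in Theorem~\ref{T:Quillen}: every prime quotient $\overline A$ has zero Jacobson radical. For commutative noetherian Banach algebras this is proved by Dine \cite[\S 2]{dine} using topological divisors of zero, and the same idea applies here.

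If the radical were nonzero, it would contain a regular element $a$ by Goldie's theorem. Since $\overline Aa$ is closed, the open mapping theorem gives $\delta>0$ with $\|ba\|\ge\delta\|b\|$ for all $b\in\overline A$. For $\lambda\in K$ with $0<|\lambda|<\delta$, the element $a-\lambda$ is a unit and satisfies the same inequality. Its inverse $u$ thus has $\|u\|\le\|1\|/\delta$. For small $\lambda$, the element $ua=1+\lambda u$ of the radical is then a unit, which is absurd.
\end{remark}

For the relative statement we use the terminology of \cite[Definition~2.3]{km}. The ring $B$ has the \emph{weak Nullstellensatz property} if the residue fields at maximal ideals of its rational localizations are finite $B$-algebras. It has the \emph{strong Nullstellensatz property} if moreover its own residue fields at maximal ideals, with the quotient topology, are nonarchimedean fields. The latter property holds for pseudoaffinoid algebras and for the rings $A^r_{L,E}$ and $B^I_{L,E}$ attached to Fargues--Fontaine curves \cite[Remark~2.9 and Theorem~3.7]{km}.

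\begin{theorem}[Relative Quillen lemma]\label{T:relative}
Let $A$ be of PBW type over $B$, and let $M$ be a simple $A$-module. If $B$ has the weak Nullstellensatz property, then $M$ is killed by a maximal ideal $\frakm$ of $B$, and $\End_A(M)$ is algebraic over $B/\frakm$. If $B$ has the strong Nullstellensatz property, then $\End_A(M)$ is finite-dimensional over $B/\frakm$.
\end{theorem}
\begin{proof}
Lemma~\ref{L:annihilator} supplies $\frakm$. By \cite[Theorem~2.6]{km}, the ring $B\langle Y\rangle$ again has the weak Nullstellensatz property, and its residue fields at maximal ideals are finite over $B$. Given $\phi\in\End_A(M)$ and a generator $v$ of $M$, choose $n$ with $\varpi^n\phi(v)\in A_0v$. Letting $Y$ act by $\varpi^n\phi$ makes $M$ a simple $A\langle Y\rangle$-module. It is killed by a maximal ideal of $B\langle Y\rangle$ by Lemma~\ref{L:annihilator}, so $\phi$ is algebraic over $B/\frakm$.

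If $B/\frakm$ is a nonarchimedean field, then $A/\overline{\frakm A}$ is of PBW type over it, and Theorem~\ref{T:Quillen}(b) gives the last assertion.
\end{proof}

\section{An application to $p$-adic Lie groups}

Let $G$ be a $p$-adic Lie group, let $H$ be an open uniform pro-$p$ subgroup, and let $K$ be a nonarchimedean field of residue characteristic $p$. We allow $K$ to have characteristic $p$. We begin by recalling the Banach distribution algebras of \cite[\S 4]{st}; for coefficients of characteristic $p$, see also \cite{jn}.

\begin{definition}
Choose a minimal set $h_1,\dots,h_d$ of topological generators of $H$, and put $b_i=h_i-1$. Every element of $\ZZ_p[[H]]$ is uniquely a sum $\sum c_\beta b^\beta$ with $c_\beta\in\ZZ_p$. It lies in the $n$-th power of the maximal ideal $\frakm_H$ if and only if $v_p(c_\beta)+|\beta|\ge n$ for all $\beta$ \cite[Theorems~7.20 and~7.21]{ddms}.

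For $|p|<r<1$, let $D_r(H,K)$ be the space of sums $\sum c_\beta b^\beta$ with $c_\beta\in K$ and $|c_\beta|r^{|\beta|}\to0$, equipped with the norm $\|\cdot\|_r=\max|c_\beta|r^{|\beta|}$. The image of $\frakm_H^n$ has norm at most $r^n$. Hence the multiplication of monomials in $\ZZ_p[[H]]$ makes $D_r(H,K)$ a Banach algebra, in which the image of $K[H]$ is dense. We only consider radii $r$ having a positive integer power in $|K^\times|$.
\end{definition}

\begin{lemma}\label{L:distribution}
We have $\|b_ib_j-b_jb_i\|_r<r^2$, and $D_r(H,K)$ satisfies the hypothesis of Theorem~\ref{T:Quillen}.
\end{lemma}
\begin{proof}
Since $H$ is uniform, the commutator $[h_i,h_j]$ is a $p$-th power in $H$, and a fourth power if $p=2$. The binomial theorem gives
\[
b_ib_j-b_jb_i=h_jh_i([h_i,h_j]-1)\in p\frakm_H+\frakm_H^3,
\]
so this element has norm at most $\max\{|p|r,r^3\}<r^2$.

After a finite extension of $K$, we have $r=|c|$ with $c\in K$. Put $x_i=b_i/c$ and let $A_0$ be the unit ball. The $x^\beta$ form an orthonormal basis, and the $x_i$ commute modulo $\varpi A_0$ for some $\varpi\in K$ with $0<|\varpi|<1$.
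\end{proof}

Choose radii $r_1<r_2<\cdots$ tending to $1$, and put $D_n=D_{r_n}(H,K)$. As in \cite[\S 3]{st}, a \emph{coadmissible module} is a Fr\'echet space $M=\varprojlim M_n$, where $M_n$ is a finitely generated $D_n$-module and the transition maps induce isomorphisms $D_n\otimes_{D_{n+1}}M_{n+1}\cong M_n$. When $K$ is finite over $\QQ_p$, these are the duals of admissible locally analytic representations of $H$, and the next result is due to Dospinescu and Schraen \cite{ds}.

\begin{theorem}[Schur's lemma]\label{T:Schur}
Let $M\ne0$ be a coadmissible module on which $G$ acts by continuous $K$-linear automorphisms extending the action of $H$. Suppose that the only closed $G$-stable subspaces are $0$ and $M$. Then the continuous $K$-linear $G$-endomorphisms of $M$ form a finite-dimensional division algebra over $K$. If $K$ is algebraically closed, they are all scalar.
\end{theorem}
\begin{proof}
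The maps $M_{n+1}\to M_n$ have dense image. By the topological Mittag-Leffler theorem \cite[II, \S3.5, Theorem~1]{bourbaki}, so do the projections $M\to M_n$. Fix $n$ with $M_n\ne0$.

Let $\phi$ be a continuous $G$-endomorphism. Its composition with $M\to M_n$ extends to a continuous map $M_{n'}\to M_n$ for some $n'\ge n$. This map is $K[H]$-linear, hence $D_{n'}$-linear. It therefore induces a $D_n$-linear endomorphism $\phi_n$ of $M_n=D_n\otimes_{D_{n'}}M_{n'}$ compatible with $\phi$. By density $\phi_n$ is unique, so $\phi\mapsto\phi_n$ is a homomorphism of $K$-algebras.

By Lemma~\ref{L:distribution} and Theorem~\ref{T:Quillen}(a), there is an irreducible $P\in K[Y]$ such that $P(\phi_n)M_n$ is a proper closed subspace. The closure of $P(\phi)M$ is then a proper $G$-stable subspace of $M$, so $P(\phi)=0$. Thus $K[\phi]$ is a field, and the endomorphisms form a division algebra. This division algebra embeds in $\End_{D_n}(M_n)$, so Theorem~\ref{T:Quillen}(b) applies.
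\end{proof}

\begin{remark}
For $K=\CC_p$, it follows that $M$ has a central character. It also has an infinitesimal character, in the sense that the $G$-invariants of $U(\operatorname{Lie}G)\otimes_{\QQ_p}K$ act by scalars.
\end{remark}

Now let $K$ be a finite extension of $\QQ_p$ or of $\FF_p((t))$, with uniformizer $\varpi$. Put $\Lambda=\frako_K[[H]]$ and $\Lambda_K=\Lambda[1/\varpi]$. The ring $\Lambda$ consists of all sums $\sum c_\beta b^\beta$ with $c_\beta\in\frako_K$, so $\Lambda_K$ is a dense subring of each $D_r(H,K)$. In characteristic $0$, the next lemma is a consequence of the faithful flatness theorem \cite[Theorem~4.11]{st}. We give a proof that works in both characteristics.

\begin{lemma}\label{L:nonvanishing}
If $M$ is a nonzero finitely generated $\Lambda_K$-module, then $D_r(H,K)\otimes_{\Lambda_K}M\ne0$ for $r$ sufficiently close to $1$.
\end{lemma}
\begin{proof}
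Passing to a simple quotient, we may assume that $M=\Lambda_K/N$ for a proper left ideal $N$. Put $J=N\cap\Lambda$. Order $\NN^d$ by total degree and then lexicographically, and define the \emph{initial index} of a nonzero element of $\Lambda/\varpi$ to be the smallest index at which it has a nonzero coefficient. Left multiplication by $b^\gamma$ adds $\gamma$ to the initial index, because modulo $\varpi$ the $b_i$ commute up to terms of degree at least $3$.

The set $E$ of initial indices occurring in the image of $J$ in $\Lambda/\varpi$ is thus a finite union $\bigcup_i(\omega_i+\NN^d)$. It does not contain $0$, because $J$ contains no unit. Choose $g_i\in J$ whose reduction has initial index $\omega_i$. For each $\omega\in E$, choose an expression $\omega=\omega_i+\gamma$ and put $g_\omega=b^\gamma g_i$. Any sum $\sum_{\omega\in E}c_\omega g_\omega$ with $c_\omega\in\frako_K$ lies in $\sum_i\Lambda g_i\subseteq J$. Conversely, successive elimination of initial terms writes any element of $J$ as such a sum modulo $J\cap\varpi\Lambda=\varpi J$. Iterating, we see that every element of $J$ is such a sum.

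Choose $r$ with $|\varpi|<r^{|\omega_i|}$ for all $i$. Then $\|g_i\|_r=r^{|\omega_i|}$, and $\omega_i$ is the smallest index at which this norm is attained. By the inequality in Lemma~\ref{L:distribution}, $\|g_\omega\|_r=r^{|\omega|}$ is likewise first attained at $\omega$. Given a nonzero $f=\sum c_\omega g_\omega$ in $J$, inspection of the coefficient at the smallest $\omega$ maximizing $|c_\omega|r^{|\omega|}$ now shows that
\[
\|f\|_r=\max_\omega|c_\omega|r^{|\omega|}.
\]
The constant term of $b^\gamma g_i$ is zero if $\gamma\ne0$, and it is divisible by $\varpi$ if $\gamma=0$. Hence the constant term of $f$ has absolute value less than $\|f\|_r$.

By scaling, the same holds for every nonzero $f\in N$, so $\|f-1\|_r\ge1$ for all $f\in N$. The closure of $N$ in $D_r(H,K)$ is therefore a proper left ideal, which proves the claim.
\end{proof}

\begin{theorem}\label{T:Iwasawa}
Let $M$ be a nonzero finitely generated $\Lambda_K$-module. Then every division $K$-subalgebra of $\End_{\Lambda_K}(M)$ is finite-dimensional. In particular, suppose that the action of $H$ extends to a $K$-linear action of $G$ for which the only $G$-stable $\Lambda_K$-submodules are $0$ and $M$. Then the $G$-equivariant $\Lambda_K$-endomorphisms of $M$ form a finite-dimensional division algebra over $K$.
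\end{theorem}
\begin{proof}
For $r$ as in Lemma~\ref{L:nonvanishing}, a division subalgebra acts faithfully on the nonzero module $D_r(H,K)\otimes_{\Lambda_K}M$. Apply Lemma~\ref{L:distribution} and Theorem~\ref{T:Quillen}(b). In the last assertion, the kernel and image of an endomorphism are $G$-stable submodules, so every nonzero endomorphism is invertible.
\end{proof}

\section{A remark on the hypotheses}

\begin{remark}
Theorem~\ref{T:Quillen} does not hold for all noetherian Banach algebras. The completed residue field at the Gauss point of $K\langle Y\rangle$ is a simple module over itself with transcendental endomorphisms. Generic freeness is what allows us to move from such a point to a classical one.

In characteristic $0$, Theorem~\ref{T:Iwasawa} is the dual form of Schur's lemma for admissible Banach representations \cite{ds}. Unlike Theorem~\ref{T:Schur}, it uses the discreteness of the valuation, through Lemma~\ref{L:nonvanishing}. We make no claim about Banach representations over $\CC_p$.
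\end{remark}

\end{document}
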